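\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\silp}{\operatorname{silp}}
\newcommand{\spli}{\operatorname{spli}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\idim}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}

\title{A short proof that silp and spli can differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Ding proved that over every field there is an algebra $R$ of countable dimension with $\silp(R)=1$ and $\spli(R)=\infty$. We give a short proof using the algebra
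\[
R=\left\{\begin{pmatrix}b&c\\0&\sigma(b)\end{pmatrix}:\ b,c\text{ eventually constant sequences}\right\},
\]
where $\sigma$ is the shift. The free $R$-modules are coinduced from a hereditary subalgebra, which bounds $\silp(R)$. Restriction to a subalgebra of dual numbers shows that $\spli(R)$ is infinite. On the opposite algebra the two values are interchanged.
\end{abstract}
\maketitle

\section{Introduction}
Rings are associative and unital, and modules are right modules unless we say otherwise. Writing $\pd$ and $\idim$ for projective and injective dimension, one attaches to a ring $R$ the invariants
\[
\silp(R)=\sup\{\idim_R P: P\text{ projective}\},\qquad
\spli(R)=\sup\{\pd_R E: E\text{ injective}\}.
\]

These are due to Gedrich and Gruenberg \cite{GG}, who showed that they coincide when both are finite and asked whether exactly one of them can be finite. For Artin algebras this is the Gorenstein symmetry problem; see \cite[Chapter~VII]{BR} and \cite{ET}. Chen and Ding \cite{CD} recently answered the question with the unitization of the path algebra of an infinite ray, modulo paths of length two. They classify the modules generated by the vertex ideal, compute Ext groups from infinite resolutions of the simple modules, and pass to arbitrary modules by a long exact sequence.

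Shaul \cite{Sh} constructed a two-sided Noetherian ring whose self-injective dimension is $1$ on the left and infinite on the right. His ring also separates the two invariants. It has the form $B[x;\sigma]/(x^2)$ with $B$ hereditary, and he bounds its self-injective dimension by showing that the regular module is coinduced from $B$ \cite[Section~1]{Sh}. There $\sigma$ is injective, is not surjective, and satisfies a conductor condition that is impossible for commutative $B$. Finding such a pair $(B,\sigma)$ is the hard part of his paper; it uses a specially built division ring and characteristic different from $2$. For the general homological theory of such trivial extensions, see \cite{FGR,MY}.

\begin{question}[Gedrich--Gruenberg]\label{q}
Is there a ring with $\silp$ finite and $\spli$ infinite? Is there one with $\spli$ finite and $\silp$ infinite?
\end{question}

Our purpose is to reprove the theorem of Chen and Ding, which settles the first part.

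\begin{theorem}[{\cite[Theorem~1.2]{CD}}]\label{thm:main}
Over every field $k$ there is a unital associative $k$-algebra $R$ with a countable basis such that
\[
\silp(R)=1\qquad\text{and}\qquad\spli(R)=\infty.
\]
In particular, $\silp$ and $\spli$ do not agree for all rings.
\end{theorem}

The form of our ring and the use of coinduction are as in \cite{Sh}, and the injective module we use is the one in \cite{CD}. The simplification comes from taking $\sigma$ \emph{surjective and not injective}. Surjectivity makes every free module coinduced, with no conductor condition, and the kernel of $\sigma$ supplies an injective module killed by $x$. The shift on eventually constant sequences is such a map over any field. Each of the two bounds then follows from one change of rings, without classifying modules or computing Ext groups. No result of \cite{CD} or \cite{Sh} is assumed. After the proof we show that $R^{\op}$ settles the second part of Question~\ref{q}.

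\section{The algebra and two subalgebras}
Let $B$ be the commutative $k$-algebra of eventually constant sequences $b=(b_0,b_1,\dots)$ in $k$, with termwise operations. Let $e_i$ be the sequence with $1$ in position $i$ and $0$ elsewhere. Then $1,e_0,e_1,\dots$ is a basis of $B$. The shift
\[
\sigma(b_0,b_1,b_2,\dots)=(b_1,b_2,\dots)
\]
is a surjective algebra endomorphism of $B$ with kernel $e_0B$. Define
\begin{equation}\label{eq:R}
R=B[x;\sigma]/(x^2)=B\oplus Bx,\qquad xb=\sigma(b)x,\qquad x^2=0.
\end{equation}
Concretely, $b+cx$ is the matrix $\left(\begin{smallmatrix}b&c\\0&\sigma(b)\end{smallmatrix}\right)$ over $B$. This algebra has countable dimension.

We use the subalgebras $B$ and $\Lambda=k\oplus kx\cong k[x]/(x^2)$. As a right module, $R$ is projective over each of them. Indeed, any $k$-basis of $B$ is a right $\Lambda$-basis of $R$. Also $Bx=xB$, because $\sigma$ is surjective, so that
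\begin{equation}\label{eq:right}
R=B\oplus xB,\qquad xB\cong B/e_0B\cong(1-e_0)B
\end{equation}
as right $B$-modules.

\section{Free modules are coinduced}
Recall that a commutative ring is \emph{hereditary} if all its ideals are projective. Every module over such a ring has projective and injective dimension at most one \cite[Chapter~I, Theorem~5.4]{CE}. The following fact is well known.

\begin{lemma}\label{lem:her}
The ring $B$ is hereditary.
\end{lemma}
\begin{proof}
The ideal $J=\bigoplus_i e_iB$ of finitely supported sequences is maximal, since $B/J\cong k$. It is projective and semisimple, as each $e_iB$ is one-dimensional, so all its submodules and quotients are projective. This deals with the ideals contained in $J$. Any other ideal $I$ satisfies $I+J=B$. Then $B/I$ is a quotient of $J$, hence projective, and $I$ is a direct summand of $B$.
\end{proof}

For a $B$-module $X$, the \emph{coinduced} module $\Hom_B(R,X)$ consists of the right $B$-linear maps $R\to X$, with $R$-action $(\varphi r)(s)=\varphi(rs)$.

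\begin{lemma}\label{lem:coind}
Every free $R$-module $F$ is isomorphic to $\Hom_B(R,X)$ for some $B$-module $X$.
\end{lemma}
\begin{proof}
Write $F=R^{(T)}$ for a set $T$, and put $U=B^{(T)}$ and $X=Ux$. Then $F=U\oplus X$ as $B$-modules, and $u\mapsto ux$ is a bijection $U\to X$. Let $\pi\colon F\to X$ be the projection, and consider
\[
F\xrightarrow{\ \theta\ }\Hom_B(R,X)\xrightarrow{\ \varepsilon\ }X\times X,
\qquad \theta(f)(r)=\pi(fr),\qquad \varepsilon(\varphi)=(\varphi(1),\varphi(x)).
\]
The map $\theta$ is $R$-linear, and $\varepsilon$ is injective because $R=B+xB$. The composite sends $u+vx$ to $(vx,ux)$ for $u,v\in U$, so it is bijective. Hence $\theta$ is bijective.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\silp(R)\le1$.
\end{proposition}
\begin{proof}
Projective modules are summands of free ones, so it suffices to treat a free module $F\cong\Hom_B(R,X)$. By Lemma~\ref{lem:her}, $X$ has an injective resolution $0\to X\to E^0\to E^1\to0$ over $B$. The functor $\Hom_B(R,-)$ is exact, since $R_B$ is projective. It preserves injectives, since it is right adjoint to restriction, which is exact. Applying it gives an injective resolution of $F$ of length at most one.
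\end{proof}

\section{An injective module killed by $x$}
\begin{proposition}\label{prop:lower}
We have $\spli(R)=\infty$.
\end{proposition}
\begin{proof}
Since $xe_0=\sigma(e_0)x=0$, the projective left module $Re_0$ equals $ke_0$ and is killed by $x$. Its dual $S=\Hom_k(Re_0,k)$ is therefore a one-dimensional right module killed by $x$. It is injective, because $\Hom_R(-,S)\cong\Hom_k(-\otimes_RRe_0,k)$ is exact.

As $R_\Lambda$ is free, every projective resolution of $S$ over $R$ restricts to a projective resolution of $k=\Lambda/(x)$ over $\Lambda$. But $\pd_\Lambda k=\infty$, since $k$ is not projective and is its own syzygy. Thus $\pd_RS=\infty$.
\end{proof}

\section{The exact values}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the algebra \eqref{eq:R}. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, we need only exhibit a projective module that is not injective. The right ideal $\bigoplus_{i\ge0}e_iR$ is projective. If it were injective, it would be a direct summand of $R$ and hence cyclic, which an infinite direct sum of nonzero modules cannot be.
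\end{proof}

The same two subalgebras handle left modules. This gives the second part of Question~\ref{q}, which is not treated in \cite{CD}.

\begin{proposition}
For the algebra \eqref{eq:R}, $\spli(R^{\op})=1$ and $\silp(R^{\op})=\infty$.
\end{proposition}
\begin{proof}
In this proof modules are left modules. Since $R\otimes_\Lambda-$ is exact, its right adjoint, restriction to $\Lambda$, preserves injectives. The projective module $Re_0$ restricts to $k$, and $\idim_\Lambda k=\infty$. Hence $\silp(R^{\op})=\infty$.

Let $E$ be an injective $R$-module, and let $C$ be the module of left $B$-linear maps $R\to E$, with $(r\varphi)(s)=\varphi(sr)$. The embedding $E\to C$, $m\mapsto(s\mapsto sm)$, splits. Evaluation at the left $B$-basis $1,x$ identifies $C$ with $E\times E$, where
\[
b(y,z)=(by,\sigma(b)z),\qquad x(y,z)=(z,0).
\]
Thus $Y=0\times E$ is a $B$-submodule. By \eqref{eq:right}, each element of $R\otimes_BY$ has the form $1\otimes(0,z)+x\otimes(0,y)$, and the multiplication map to $C$ sends this element to $(y,z)$. So $R\otimes_BY\cong C$. As $R_B$ is projective and $B$ is hereditary, $\pd_RE\le\pd_RC\le\pd_BY\le1$.

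Finally, $J=\bigoplus_ie_iB$ kills the nonzero module $R/(J+Bx)$, but kills no nonzero element of a free module. An injective module containing $R/(J+Bx)$ is therefore not projective, and $\spli(R^{\op})=1$.
\end{proof}

\begin{remark}[Relation to the algebra of Chen and Ding]
The elements $1$, $e_i$ and $a_i=e_ix$ span a subalgebra of codimension one in $R$, which is the algebra of \cite{CD}. Thus $R$ arises from their algebra by adjoining the formal sum $x$ of all the arrows. This one extra element is what makes Lemma~\ref{lem:coind} and the restriction to $\Lambda$ available. Like their algebra, and unlike that of \cite{Sh}, $R$ is Noetherian on neither side, since it contains infinitely many nonzero orthogonal idempotents.
\end{remark}

\end{document}
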